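# The price of skipping observations in quickest change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector watches an i.i.d. stream for a change in distribution. Its mean time to false alarm must be at least $\gamma$, and it may look at only a fraction $\beta$ of the pre-change observations. Existing minimax results for this problem are asymptotic. They also require a known post-change law or a least favourable one. We remove both restrictions.

First, we solve Lorden's problem exactly, for every $\gamma$ and $\beta$, when the post-change law is known or stochastically least favourable. Second, for arbitrary alternatives, we show that the cost of skipping observations is governed by the sample size of a power-one test. The upper and lower bounds hold for all alternatives simultaneously, and their skipping terms differ by a factor of about 4 for small $\beta$. Third, for a change in one of $M$ channels with $\log M\asymp\log\gamma$, we show that the minimax delay is asymptotic to $(\log\gamma+\beta^{-1}\log M)/I$.

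## 1. The problem and previous work

### Setting

Observations $X_1,X_2,\dots$ are independent and take values in a standard Borel space. Under $\mathbb P_k^Q$, the first $k$ have a known law $P$ and the rest have law $Q$. Under $\mathbb P_\infty$, all have law $P$. Let $I(Q)=\mathrm{KL}(Q\|P)$.

A *procedure* may use independent uniform variables $U_0,U_1,\dots$. In slot $n$ it chooses $S_n\in\{0,1\}$ from $\mathcal F_{n-1}$ and $U_n$, and it sees $X_n$ only if $S_n=1$. Here $\mathcal F_n$ is generated by $U_0,\dots,U_n$ and the observations seen up to slot $n$. The procedure raises an alarm at a stopping time $\tau\ge1$, having taken $N=S_1+\dots+S_\tau$ samples.

The delays of Lorden [12] and Pollak [16] are
$$J_Q=\sup_{k\ge0}\operatorname{ess\,sup}\mathbb E_k^Q[(\tau-k)^+\mid\mathcal F_k],\qquad C_Q=\sup_{k\ge0}\mathbb E_k^Q[\tau-k\mid\tau>k]\le J_Q .$$
For $\gamma\ge1$ and $0<\beta\le1$, let $\mathcal C(\gamma,\beta)$ be the class of procedures with
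$$\gamma\le\mathbb E_\infty\tau<\infty,\qquad \mathbb E_\infty N\le\beta\,\mathbb E_\infty\tau .$$
Throughout,
$$m=\frac{1-\beta}{\beta}.$$

The ratio $\mathbb E_\infty N/\mathbb E_\infty\tau$ is the long-run pre-change duty cycle of Banerjee and Veeravalli [1] when the procedure restarts after each false alarm. Some such convention is needed for an exact theory. A limit superior over time, as in [1], does not constrain any finite initial segment. Read literally, it would allow full sampling up to a remote deadline, followed by a forced alarm and no further sampling.

The condition $\mathbb E_\infty\tau<\infty$ is automatic if $J_Q<\infty$ for some $Q\ll P$. From any history, an alarm within $\lceil2J_Q\rceil$ slots has $Q$-probability at least $1/2$. By absolute continuity its $P$-probability is bounded below.

### Best previous results

With full sampling, Moustakides [15] proved that CUSUM minimizes $J_Q$ exactly. Unnikrishnan, Veeravalli and Meyn [21] extended this to families with a stochastically least favourable member.

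For $\beta<1$, the optimality results I know are asymptotic.

- For known $Q$ and fixed $\beta$, the DE-CuSum rule of [2] is within an additive constant of CUSUM, and hence first-order optimal. The best constant was not determined.
- Banerjee and Veeravalli [1] extend this to composite alternatives. They assume that one log-likelihood ratio against $P$ has positive mean under every alternative. This fails whenever $P$ is a mixture of the alternatives, for example for a fair coin that may become biased in either direction. They seek a rule that is optimal for all alternatives at once, and note that its existence is unclear.
- The robust procedures of Hou, Bidkhori and Banerjee [9] and of Lubenia and Banerjee [14] (October 2026) also assume a least favourable law and are first-order optimal.
- In a related model with known $Q$ and a transient change, Chandar and Tchamkerten [4] found that the critical sampling rate is the reciprocal of the delay.

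Dalang and Shiryaev [5] solved a Bayesian Brownian problem with observation costs exactly. CUSUM charts with variable sampling intervals appear in [18]. Links between power-one tests and fully sampled detection go back to [12]; see also [17].

## 2. Results

### 2.1 An exactly optimal rule

Let $Q\ll P$, $Q\ne P$ and $\ell=dQ/dP$. For any procedure, put $\ell_n=\ell(X_n)$ if $S_n=1$ and $\ell_n=1$ otherwise. Define
$$R_0=0,\qquad R_n=(R_{n-1}\vee1)\,\ell_n .\tag{1}$$
The **sticky CUSUM** has parameters $b\ge0$, $q\in[0,1]$ and $p\in(0,1]$.

- If $R_{n-1}>1$, it samples in slot $n$. Otherwise it samples with probability $p$.
- At each $n\ge1$, it stops if $R_n>b$, and stops with probability $q$ if $R_n=b$.

Let $J_Q^*(\gamma,\beta)$ be the infimum of $J_Q$ over $\mathcal C(\gamma,\beta)$.

**Theorem 1.** *Let $\gamma\ge1$ and $0<\beta\le1$.*

*(a) There is a sticky CUSUM with $\mathbb E_\infty\tau=\gamma$ and $\mathbb E_\infty N=\beta\gamma$ that attains $J_Q^*(\gamma,\beta)$.*

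*(b) Suppose $Q\in\mathcal Q$ and, among the laws in $\mathcal Q$, the variable $\ell(X)$ is stochastically smallest under $Q$. Then the same rule minimizes $\sup_{Q'\in\mathcal Q}J_{Q'}$ over $\mathcal C(\gamma,\beta)$.*

*(c) If $\beta\gamma>1/P(\ell>1)$, then*
$$J_Q^*(\gamma,\beta)=J_Q^*(\beta\gamma,1)+m\,\kappa(\beta\gamma).$$
*The function $\kappa$ is given in (3). It satisfies $1\le\kappa(x)\le\kappa^*$ and*
$$\lim_{x\to\infty}\kappa(x)=\kappa^*:=\exp\sum_{n\ge1}\frac{1-\|P^{\otimes n}-Q^{\otimes n}\|_{\rm TV}}{n}\le\frac1{1-E_P\sqrt\ell}.$$

No moment or continuity assumptions are needed. The case $\beta=1$ is Moustakides' theorem. The constant $\kappa^*$ is the reciprocal of Lorden's $L$-number [13]. Unlike DE-CuSum, the optimal rule makes no use of the undershoot of the statistic.

### 2.2 Arbitrary alternatives

A *test* is a randomized stopping time $T\in\{0,1,\dots,\infty\}$ of an i.i.d. sequence $Y_1,Y_2,\dots$. Stopping means rejecting $P$, as in Robbins' tests of power one [19]. The *level* of $T$ is $P(T<\infty)$. For a test $G$ of level less than 1, define
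$$\kappa_G(Q)=\frac{E_QG}{P(G=\infty)} .$$

**Theorem 2.** *Let $\gamma\ge1$ and $0<\beta<1$.*

*(a) Let $D$ be any fully sampled detector with $\beta\gamma\le\mathbb E_\infty D<\infty$, and let $G$ be any test of level less than 1. There is a procedure in $\mathcal C(\gamma,\beta)$ such that, for every $Q$,*
$$J_Q\le J_Q(D)+m\,\kappa_G(Q).$$
*In particular, for any test $A\ge1$ of level at most $1/(\beta\gamma)$, one can achieve*
$$J_Q\le E_QA+m\,\kappa_G(Q)\quad\text{for every }Q.$$

*(b) Conversely, take any procedure in $\mathcal C(\gamma,\beta)$ and any $w\ge1$ with $a:=2w^2/\gamma<(1-\beta)/2$. There are a test $A$ of level at most $a$ and a test $G$ with $P(G=\infty)\ge(1-\beta)/2-a$ such that, for every $Q$ with $C_Q\le w$,*
$$C_Q+1\ \ge\ E_QA+\frac m2E_QG\ \ge\ E_QA+\frac{1-\beta-2a}{4}\,m\,\kappa_G(Q).$$

Thus the delay, as a function of $Q$, splits into two testing costs. A test of very small level is paid for at the full sampling rate. A test of constant level is paid for at the reduced rate. Both bounds apply to both delay criteria, since $C_Q\le J_Q$.

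**Corollary 1 (no least favourable law is needed).** *There are procedures in $\mathcal C(\gamma,\beta)$, depending only on $P,\gamma,\beta$, such that for every $Q\ne P$,*
$$J_Q\le\Big(\frac1{I(Q)}+o(1)\Big)\log\gamma+m\,K(Q)\qquad(\gamma\to\infty).$$
*Here $K(Q)<\infty$ depends only on $P$ and $Q$, and the $o(1)$ does not depend on $\beta$.*

*If $\beta\log\gamma\to\infty$, these procedures are first-order optimal, under both criteria, for every $Q$ with $0<I(Q)<\infty$. If $\beta\log\gamma$ stays bounded, then $J_Q\sim\log\gamma/I(Q)$ is impossible for such a $Q$, even when it is known.*

The remaining case is the *critical regime*: a sequence of pairs $(\gamma,\beta)$ with
$$\beta\to0,\qquad\beta^2\gamma\to\infty,\qquad\beta\log\gamma\to c\in[0,\infty).$$

**Corollary 2.** *In the critical regime:*

*(a) For each test $G$ of level less than 1, some sequence of procedures in $\mathcal C(\gamma,\beta)$ satisfies*
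$$\limsup\beta J_Q\le\frac c{I(Q)}+\kappa_G(Q)\quad\text{for all }Q\neq P.$$

*(b) For each sequence of procedures in $\mathcal C(\gamma,\beta)$, some test $G$ of level at most $1/2$ satisfies*
$$\limsup\beta C_Q\ge\frac c{I(Q)}+\frac14\kappa_G(Q)\quad\text{for all }Q\ll P,\ Q\neq P.$$

**Corollary 3 (uniform optimality can be impossible).** *Let $P=N(0,1)$ and $Q_\theta=N(\theta,1)$. For a sequence of procedures in the critical regime, put $\pi(\theta)=\limsup\beta C_{Q_\theta}-c/I(Q_\theta)$. Then*
$$\limsup_{\theta\downarrow0}\frac{\theta^2\pi(\theta)}{\log\log(1/\theta)}\ge\frac18 .$$
*The order $\theta^{-2}\log\log(1/|\theta|)$ is attainable, also with $J$ in place of $C$. If $\theta$ is known, the order $\theta^{-2}$ is attainable. Hence, in this regime, no sequence is first-order optimal for all $\theta\in(0,1]$ under either criterion.*

### 2.3 Many channels

Let $P=F_0^{\otimes M}$, and let $Q_i$ be obtained by replacing the $i$-th factor by $F_1$. A sample reveals all $M$ channels. Assume $I=\mathrm{KL}(F_1\|F_0)\in(0,\infty)$.

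**Theorem 3.** *Fix $\beta\in(0,1)$. If $\gamma\to\infty$ and $\log M\asymp\log\gamma$, then*
$$\inf_{\mathcal C(\gamma,\beta)}\ \max_{i\le M}J_{Q_i}\ \sim\ \frac{\log\gamma+\beta^{-1}\log M}{I}.$$

In [1], skipping a fixed fraction of the data is free to first order. Theorem 3 shows that this fails for large families and gives the exact first-order cost.

## 3. Results used

Besides Wald's identity, the renewal-reward and ergodic theorems, and the inequalities of Ville and Doob, we use the following facts. Facts F1 and F2 cover randomized rules, since the randomization can be adjoined to the observations.

**F1** [12, Theorem 2]. Let $A\ge1$ be a test of level at most $\alpha$. Start a copy of $A$ in every slot, and let $D$ be the first time any copy rejects. Then $\mathbb E_\infty D\ge1/\alpha$, and $J_Q(D)\le E_QA$ for every $Q$.

**F2** [12, 10]. If $0<I(Q)<\infty$, the infima of $J_Q$ and of $C_Q$ over $\mathcal C(\gamma,1)$ are asymptotic to $\log\gamma/I(Q)$.

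**F3** (maximal ergodic inequality). For a stationary nonnegative sequence $(\xi_t)$ and $\lambda>0$,
$$\Pr(\exists t\ge1:\ \xi_1+\dots+\xi_t>\lambda t)\le E\xi_1/\lambda .$$

**F4** (Sparre Andersen; [7, XII.7]). For a random walk $(W_n)$, let $\eta_\infty=\inf\{n\ge1:W_n\le0\}$. For $0\le z<1$,
$$\sum_{n\ge0}z^n\Pr(\eta_\infty>n)=\exp\sum_{n\ge1}\frac{z^n}n\Pr(W_n>0).$$
Steps equal to $-\infty$ are allowed, by truncation and passage to the limit.

**F5** (Dobrushin; see [8]). $I(Q)$ is the supremum of the divergences over finite partitions taken from any generating algebra.

**F6** [11]. A random walk with steps $Z$ of positive mean overshoots any positive boundary by at most $E(Z^+)^2/EZ$ in expectation.

## 4. Proof of Theorem 1

### Step 1. Choice of parameters

*Case I: $\beta\gamma\le1/P(\ell>1)$.* Take $p=\beta$ and $b\le1$. Before the alarm $R_n\le1$, so the slots are i.i.d. trials. As $(b,q)$ ranges over $[0,1]^2$, the alarm probability per slot takes every value in $[\beta P(\ell>1),1]$. Choose it to be $1/\gamma$. Then $\mathbb E_\infty\tau=\gamma$ and $\mathbb E_\infty N=\beta\gamma$.

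*Case II: $\beta\gamma>1/P(\ell>1)$.* Let $g(b,q)$ be the mean time to false alarm of the ordinary CUSUM, which has $p=1$. Choose $\delta>0$ with $P(\ell\ge1+\delta)>0$. A long enough run of such observations forces an alarm, so $g$ is finite.

The function $g$ is nondecreasing in $b$ and continuous in $q$, and it tends to infinity with $b$. By dominated convergence, its left and right limits at $b$ are $g(b,1)$ and $g(b,0)$. Since $g(1,0)=1/P(\ell>1)$, we can choose $b>1$ and $q$, depending only on $\beta\gamma$, with $g(b,q)=\beta\gamma$.

The ordinary CUSUM consists of i.i.d. cycles. In a cycle, the likelihood ratio $L_n$ starts at 1 and runs until either $L_n\le1$ or the alarm sounds. Let $\eta\ge1$ be the length of a cycle, and let $H$ be the event that it ends in an alarm.

The sticky CUSUM runs the same cycles. Each is preceded by a geometric number of skipped slots, with mean $(1-p)/p$. A skipped slot sets $R_n=1<b$, so it causes no alarm. Choose $p$ so that $(1-p)/p=mE_P\eta$. Wald's identity gives $\mathbb E_\infty N=\beta\gamma$, $\mathbb E_\infty\tau=(1+m)\beta\gamma=\gamma$, and
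$$\mathbb E_0^Q\tau=\frac{E_Q\eta}{Q(H)}+m\,\kappa(\beta\gamma),\tag{2}$$
where
$$\kappa(\beta\gamma):=\frac{E_P\eta}{Q(H)} .\tag{3}$$

In both cases, let $d=\mathbb E_0^Q\tau$ for the sticky CUSUM just chosen.

### Step 2. The sticky CUSUM has $J_Q=d$

On $\{\tau>k,\ R_k\le1\}$, its future is a copy of the procedure started at time 0. The conditional delay is then exactly $d$.

The possibility $\{\tau>k,\ R_k>1\}$ arises only in Case II. Couple this run with one started from 1. Use the same samples, tie-breaking coins and potential waiting times, all indexed by sample number. The statistic that starts higher stays at least as high. That run therefore needs no more samples, and it waits at only a subset of the sample numbers. Its conditional delay is at most $d$.

The same coupling, with pointwise larger values of $\ell$, gives $J_{Q'}\le d$ for every $Q'$ as in (b). In Case I this holds because the alarm probability per slot can only increase. So (b) follows from (a), as in [21].

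### Step 3. An inequality for every procedure

This is Moustakides' inequality [15], which remains valid under observation control. Since $R_n\vee1=R_n+(1-R_n)^+$, induction in (1) gives
$$R_n\vee1=\sum_{k=0}^n(1-R_k)^+\,\ell_{k+1}\cdots\ell_n .$$
The product $\ell_{k+1}\cdots\ell_n$ is the density of $\mathbb P_k^Q$ with respect to $\mathbb P_\infty$ on $\mathcal F_n$. Multiply by $1\{\tau>n\}$, take expectations and sum over $n\ge0$:
$$\mathbb E_\infty\sum_{n<\tau}(R_n\vee1)=\sum_{k\ge0}\mathbb E_\infty\Big[(1-R_k)^+\,\mathbb E_k^Q[(\tau-k)^+\mid\mathcal F_k]\Big]\le J_Q\,W,\tag{4}$$
where $W=\mathbb E_\infty\sum_{k<\tau}(1-R_k)^+\in[1,\mathbb E_\infty\tau]$. By Step 2, equality holds for the sticky CUSUM.

Define the nonincreasing function $\psi$ and the functional $\Psi$ by
$$\psi(r)=d(1-r)^+-(r-1)^+,\qquad\Psi=\mathbb E_\infty\sum_{n<\tau}\psi(R_n).$$
By (4), every procedure with $J_Q<\infty$ satisfies
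$$\Psi\ge(d-J_Q)W+\mathbb E_\infty\tau .\tag{5}$$
The sticky CUSUM has $\Psi=\gamma$.

### Step 4. A verification function

We construct constants $\lambda_0,\lambda_1$ and a bounded function $V\ge0$, vanishing on $[b,\infty)$, such that
$$V(r)\ge\psi(r)-\lambda_0-\lambda_1s+E_PV\big((r\vee1)\ell^{\,s}\big)\qquad(r\ge0,\ s\in\{0,1\}).\tag{6}$$
Here $\ell^0=1$. Equality will hold whenever $r\le b$ and the sticky CUSUM can choose action $s$ in state $r$.

*Case I.* Take $V(r)=d(b-r)^+$, $\lambda_0=\psi(b)$ and $\lambda_1=E_PV(\ell)$. The last two terms of (6) have nonpositive sum, and the sum is zero for $r\le1$. Also $\psi(r)-\psi(b)\le V(r)$, with equality for $r\le b$. This proves the claim.

*Case II.* For $r\in[0,b]$, define chains driven by a single i.i.d. sequence $(Y_n)$ of law $P$:
$$Z_0^r=r,\qquad Z_{n+1}^r=\big((Z_n^r\vee1)\,\ell(Y_{n+1})\big)\wedge b .$$
They are nondecreasing in $r$. If $(1+\delta)^k\ge b$, they all coalesce at $b$ after $k$ consecutive observations with $\ell\ge1+\delta$. Hence
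$$V(r)=\sum_{n\ge0}E_P\big[\psi(Z_n^r)-\psi(Z_n^b)\big]$$
converges uniformly on $[0,b]$. This function is bounded, nonnegative and nonincreasing, and $V(b)=0$. Extend it by zero to $(b,\infty)$.

Take $\lambda_0=0$ and $\lambda_1=\psi(b)+E_PV(Z_1^b)$. The Markov property gives
$$E_PV(Z_1^r)-E_PV(Z_1^b)=V(r)-\psi(r)+\psi(b).$$
This is (6), with equality, for $s=1$ and $r\le b$. The other cases follow:

- For $s=1$ and $r>b$, the right side of (6) is nonincreasing in $r$ and is zero at $r=b$.
- For $s=0$ and $r\le1$, subtract the $s=1$ equalities at $r$ and at $1$. This gives $V(r)=\psi(r)+V(1)$, which is equality in (6).
- For $s=0$ and $r>1$, (6) says $\psi(r)\le0$.

### Step 5. Optimality

Take a procedure in $\mathcal C(\gamma,\beta)$ with $J_Q<\infty$. We may assume that both constraints are equalities, for the following reasons.

First, use $U_0$ to mix the procedure with the rule that skips slot 1 and stops. A suitable mixture has $\mathbb E_\infty\tau=\gamma$. Mixing preserves the sampling constraint and does not increase $J_Q$.

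Next, in each skipped slot, take the observation with a fixed probability and ignore it. A suitable probability gives $\mathbb E_\infty N=\beta\gamma$. This changes neither $\tau$ nor $J_Q$.

Apply (6) at $(R_n,S_{n+1})$ on $\{\tau>n\}$, take expectations and sum over $n$. All sums converge absolutely, by (4) and because $\mathbb E_\infty\tau<\infty$. We obtain
$$\Psi\le V(0)+\lambda_0\gamma+\lambda_1\beta\gamma-\mathbb E_\infty V(R_\tau).$$
For the sticky CUSUM, this is an equality, $V(R_\tau)=0$ and $\Psi=\gamma$. Hence $V(0)+\lambda_0\gamma+\lambda_1\beta\gamma=\gamma$.

The competing procedure therefore has $\Psi\le\gamma$, and (5) gives $J_Q\ge d$. This proves (a).

### Step 6. The value

Part (a), applied to the pair $(\beta\gamma,1)$, identifies the first term of (2) as $J_Q^*(\beta\gamma,1)$. Clearly $\kappa\ge1$.

Let $\eta_\infty=\inf\{n\ge1:L_n\le1\}$. Then $E_P\eta\le E_P\eta_\infty$ and $Q(H)\ge Q(\eta_\infty=\infty)$. Both become equalities in the limit $\beta\gamma\to\infty$, since then $b\to\infty$.

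Apply F4 to $\log L_n$ and let $z\uparrow1$; under $Q$, first multiply by $1-z$. This gives
$$E_P\eta_\infty=\exp\sum_{n\ge1}\frac{P(L_n>1)}n,\qquad Q(\eta_\infty=\infty)=\exp\Big(-\sum_{n\ge1}\frac{Q(L_n\le1)}n\Big).$$
Finally,
$$P(L_n>1)+Q(L_n\le1)=E_P(L_n\wedge1)=1-\|P^{\otimes n}-Q^{\otimes n}\|_{\rm TV}\le(E_P\sqrt\ell)^n .$$
This proves (c). ∎

## 5. Proof of Theorem 2

### Part (a): run the test backward in time

The event $\{G>0\}$ depends only on the randomization. Conditioning on it leaves $\kappa_G$ unchanged, so assume $G\ge1$. Let
$$h_n(y_1,\dots,y_n)=\Pr(G>n\mid Y_1=y_1,\dots,Y_n=y_n).$$
These functions decrease to a limit $h_\infty$ with $E_Ph_\infty=P(G=\infty)$. Define $p$ by $(1-p)/p=m/P(G=\infty)$.

**The procedure.** Let $Y_1,Y_2,\dots$ be the samples actually taken. Feed them to $D$, and raise the alarm when $D$ does. After $n\ge0$ samples without an alarm, *pause* with probability $h_n(Y_n,\dots,Y_1)$. Otherwise sample in the next slot. During a pause, sample each slot with probability $p$ until one sample has been taken.

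In words, the procedure pauses when $G$, reading the data from newest to oldest, does not reject. For $G=\inf\{n:L_n>1\}$, this is the pausing rule of the sticky CUSUM. Backward confidence sequences are used for stopping in [20].

**The constraints.** We claim that
$$\mathbb E_\infty\sum_{n<D}h_n(Y_n,\dots,Y_1)\ge P(G=\infty)\,\mathbb E_\infty D .\tag{7}$$
The argument is modelled on Lorden's proof of F1. Take a two-sided i.i.d. sequence of law $P$. Run $D$ repeatedly on $Y_1,Y_2,\dots$, with restart times $0=D_0<D_1<\cdots$. At an index $n\in[D_j,D_{j+1})$, award
$$h_{n-D_j}(Y_n,\dots,Y_{D_j+1})\ \ge\ h_\infty(Y_n,Y_{n-1},\dots).$$
By the renewal-reward theorem, the long-run average award is the left side of (7) divided by $\mathbb E_\infty D$. By the ergodic theorem, the lower bound has long-run average $P(G=\infty)$. This proves (7).

A pause contains $(1-p)/p$ skipped slots on average, and $N=D$. So (7) gives $\mathbb E_\infty(\tau-N)\ge m\,\mathbb E_\infty N$. Hence $\mathbb E_\infty\tau\ge\mathbb E_\infty N/\beta\ge\gamma$. Also $\mathbb E_\infty\tau\le\mathbb E_\infty D/p<\infty$.

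**The delay.** Condition on the history at the change point. The expected number of further samples is at most $J_Q(D)$. By memorylessness, the expected number of skipped slots before the first of them is at most $(1-p)/p$.

After the $i$-th post-change sample, the backward test starts by reading $i$ independent observations of law $Q$. The probability of a pause is therefore at most $Q(G>i)$, whatever the older data are. The expected total number of skipped slots is at most
$$\frac{1-p}p\sum_{i\ge0}Q(G>i)=m\,\kappa_G(Q).$$

For the last assertion of (a), construct $D$ from $A$ by F1. If its mean is infinite, truncate it at a large constant.

### Part (b): extract two tests from a procedure

**A stationary simulation.** Let $\mu=\mathbb E_\infty\tau$. Using internal randomization, draw $k\ge0$ with probability $\mathbb P_\infty(\tau>k)/\mu$. Then draw a history up to slot $k$ from $\mathbb P_\infty(\,\cdot\mid\tau>k)$.

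Continue the procedure from this history. Supply the next unused $Y_i$ whenever it asks for a sample, and start a fresh copy after each alarm. Number the simulated slots $t=1,2,\dots$. Let $N_t$ and $B_t$ be the numbers of sample requests and of alarms in the first $t$ slots.

Suppose the $Y_i$ have law $P$. The initial history has the invariant law of the restarted procedure, by the cycle formula for regenerative processes. The increments of $N_t$ and $B_t$ are therefore stationary, with means $\mathbb E_\infty N/\mu\le\beta$ and $1/\mu\le1/\gamma$.

Put $u=2w^2$ and
$$\sigma=\inf\{t\ge1:B_t>t/u\},\qquad\rho=\inf\{t\ge1:(1+m/2)N_t>t\}.$$
By F3,
$$P(\sigma<\infty)\le u/\gamma=a,\qquad P(\rho<\infty)\le\beta(1+m/2)=(1+\beta)/2 .\tag{8}$$

**The tests.** Let $A=N_\sigma$ if $\sigma<\infty$, and $A=\infty$ otherwise. Let $G=N_{(\rho-1)\wedge\sigma}$ if $\rho\wedge\sigma<\infty$, and $G=\infty$ otherwise.

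Slot $\rho$ must be a sample request, and the request is known before the sample is supplied. So both $A$ and $G$ are randomized stopping times of $(Y_i)$. Neither depends on $Q$. By (8), they have the stated levels.

For $t<\rho$ we have $(m/2)N_t\le t-N_t$. Since $t-N_t$ is nondecreasing,
$$A+\frac m2G\le\sigma\qquad\text{on }\{\sigma<\infty\}.\tag{9}$$

**The mean of $\sigma$ under $Q$.** Suppose the $Y_i$ have law $Q$, with $C_Q\le w$. Let $\tau_0$ be the time of the first simulated alarm. Then
$$E_Q\tau_0=\frac1\mu\sum_{k\ge0}\mathbb E_k^Q(\tau-k)^+\le C_Q .$$
The later gaps $\tau_1,\tau_2,\dots$ between alarms are i.i.d. and independent of $\tau_0$. Their mean is $\mathbb E_0^Q\tau\le w$. We have $\sigma=\tau_0+\dots+\tau_\nu$, where
$$\nu=\inf\Big\{j\ge0:\sum_{i=1}^j(u-\tau_i)>\tau_0-u\Big\}.$$
This random walk has steps at most $u$ and drift at least $u-w$. Up to time $\nu$ it never exceeds $\tau_0$. Apply Wald's identity at $\nu\wedge n$, conditionally on $\tau_0$, and let $n\to\infty$:
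$$E_Q\nu\le\frac{E_Q\tau_0}{u-w}\le\frac1{2w-1}\le\frac1w .$$
A second use of Wald's identity gives $E_Q\sigma\le C_Q+1$. Together with (9), this proves the first inequality in (b). The second follows from the lower bound on $P(G=\infty)$. ∎

## 6. Proofs of the corollaries

### Corollary 1

Fix a countable generating algebra. Enumerate as $g_1,g_2,\dots$ the strictly positive, rational-valued simple functions over this algebra that satisfy $E_Pg_j\le1$. By F5,
$$\sup_jE_Q\log g_j=I(Q).$$
For $x\ge1$, define the mixture test
$$T(x)=\inf\Big\{n\ge1:\sum_{j\ge1}2^{-j}\prod_{i\le n}g_j(Y_i)\ge x\Big\}.$$
Its level is at most $1/x$, by Ville's inequality. Whenever $E_Q\log g_j>0$, Wald's identity gives
$$E_QT(x)\le\frac{\log x+j\log2+\max\log g_j}{E_Q\log g_j}.$$
So for every $Q\ne P$, we have $E_QT(2)<\infty$ and $E_QT(\gamma)\le(1/I(Q)+o(1))\log\gamma$.

Theorem 2(a), with $A=T(\gamma)$ and $G=T(2)$, gives the bound with $K(Q)=2E_QT(2)$. For $\beta=1$, use F1 directly. First-order optimality follows from F2.

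Now suppose $\beta\le\beta':=B/\log\gamma$ for a constant $B$. Theorem 1(c) and F2 give
$$J_Q^*(\gamma,\beta)\ge J_Q^*(\gamma,\beta')\ge\Big(\frac1{I(Q)}+\frac1B-o(1)\Big)\log\gamma .\qquad∎$$

### Corollary 2

Part (a) is Theorem 2(a) with $A=T(\gamma)$.

For (b), apply Theorem 2(b) to the $k$-th procedure with $w=\beta^{-1}\log(\beta^2\gamma)$, obtaining tests $A_k$ and $G_k$. In the critical regime,
$$\beta w\to\infty,\qquad a\to0,\qquad\beta\log(1/a)\to c .$$

We use compactness of randomized stopping times, as in [3]. The functions $\Pr(G_k>n\mid Y_1,\dots,Y_n)$ lie in the unit ball of $L^\infty(P^{\otimes n})$. Along a diagonal subsequence they converge weak-\* to functions $h_n$, for every $n$. Almost surely $1\ge h_0\ge h_1\ge\dots\ge0$.

Let $U$ be an independent uniform variable and put $G=\inf\{n\ge0:h_n\le U\}$. Along the subsequence, $Q(G_k>n)\to Q(G>n)$ for every $n$ and every $Q\ll P$. Taking $Q=P$ gives $P(G=\infty)\ge1/2$. Fatou's lemma gives $E_QG\le\liminf E_QG_k$.

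Fix $Q\ll P$ with $Q\ne P$. We may assume $\limsup\beta C_Q<\infty$, so that eventually $C_Q\le w$. If $I(Q)<\infty$, Wald's identity and Jensen's inequality give $I(Q)E_QA_k\ge\log(1/a)$. If $I(Q)=\infty$, we use only $E_QA_k\ge0$. Multiplying the first inequality of Theorem 2(b) by $\beta$ gives
$$\limsup\beta C_Q\ge\frac c{I(Q)}+\frac12E_QG\ge\frac c{I(Q)}+\frac14\kappa_G(Q).\qquad∎$$

### Corollary 3

The iterated logarithm for power-one tests is due to Farrell [6]. We give a short proof of the form we need, which allows randomized tests.

**Lower bound.** Let $G$ have level less than 1. For $k<i\le2k$, put $\theta_i=2^{-i}$ and $n_i=\lfloor(\log k)/(2\theta_i^2)\rfloor$. Let $L^{(i)}$ be the likelihood ratio of $Q_{\theta_i}$ to $P$ on the first $n_i$ observations. By convexity of the exponential,
$$\operatorname{Cov}_P(L^{(i)},L^{(j)})=e^{\theta_i\theta_j(n_i\wedge n_j)}-1\le2^{-|i-j|}\sqrt k .$$
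So the average $\bar L$ of these $k$ ratios has mean 1 and variance at most $3/\sqrt k$. Therefore
$$\frac1k\sum_iQ_{\theta_i}(G>n_i)\ge E_P\big[\bar L\,1\{G=\infty\}\big]=P(G=\infty)-o(1).$$
For some $i$, it follows that $\theta_i^2\kappa_G(Q_{\theta_i})\ge(1/2-o(1))\log k$. Since $\log\log(1/\theta_i)\sim\log k$, Corollary 2(b) gives the constant $1/8$.

**Upper bound.** Mix the likelihood ratios for the means $\pm2^{-j}$, $j\ge1$, with weights proportional to $j^{-2}$. Let $G$ be the first time the mixture reaches 2.

For small $\theta$, take the component of the same sign with $|\theta|/2<2^{-j}\le|\theta|$. Under $Q_\theta$, its log-likelihood increments have mean at least $\theta^2/8$ and second moment $O(\theta^2)$. It needs to cross a boundary of height $O(\log j)$. Wald's identity and F6 give
$$E_{Q_\theta}G=O\big(\theta^{-2}\log\log(1/|\theta|)\big).$$
Now apply Corollary 2(a).

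**Known $\theta$.** Theorem 1(c) and F2 give $\beta J_{Q_\theta}^*(\gamma,\beta)\to c/I(Q_\theta)+\kappa^*$, where
$$\kappa^*\le(1-e^{-\theta^2/8})^{-1}=O(\theta^{-2}).$$
A sequence that is first-order optimal for every $\theta$, under either criterion, would have $\pi(\theta)\le\kappa^*$ for every $\theta$. This contradicts the lower bound. ∎

## 7. Proof of Theorem 3

Let $L_n^i$ be the likelihood ratio of $Q_i$ to $P$ on $n$ samples, and put $\Lambda_n=M^{-1}\sum_iL_n^i$.

**Upper bound.** Let $A$ and $G$ be the first times $\max_iL_n^i$ reaches $M\gamma$ and $M\log M$, respectively. Their levels are at most $1/\gamma$ and $1/\log M$. The first-passage theorem for random walks gives
$$E_{Q_i}A\le(1+o(1))\frac{\log(M\gamma)}I,\qquad E_{Q_i}G\le(1+o(1))\frac{\log M}I .$$
Apply Theorem 2(a) and use $1+m=1/\beta$.

**Lower bound.** Take a procedure in $\mathcal C(\gamma,\beta)$ and put $J=\max_iJ_{Q_i}$. We may assume $J=O(\log\gamma)$. Fix $\varepsilon\in(0,1)$.

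*Step 1: a moment estimate.* Let $n(x)=\lfloor(1-\varepsilon)\log x/I\rfloor$ and
$$\tilde\Lambda=\frac1M\sum_iL^i_{n(x)}\,1\{L^i_{n(x)}\le x^{1-\varepsilon/2}\}\le\Lambda_{n(x)} .$$
The law of large numbers under $Q_i$, and independence of the channels under $P$, give
$$E_P(\Lambda_{n(x)}-\tilde\Lambda)\to0\quad(x\to\infty),\qquad\operatorname{Var}_P\tilde\Lambda\le x^{1-\varepsilon/2}/M .\tag{10}$$
Put $n=n(M)$ and $n'=n(M\gamma)$. Taking $x=M$ shows that $E_P|\Lambda_n-1|\to0$. By Doob's inequality, the stopping time
$$\xi=n\wedge\inf\{k\ge1:\Lambda_k<1-\varepsilon\}$$
satisfies $E_P\xi=(1-o(1))n$.

*Step 2: a random change point.* Cut the sequence of samples into consecutive blocks by applying $\xi$ repeatedly. Let $\sigma_0=0$. Let $\sigma_j$ be the slot in which block $j$ is completed, with $\sigma_j=\infty$ if this never happens. Put
$$Z=\sum_{j\ge0}\mathbb P_\infty(\sigma_j<\tau).$$
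Complete the last block with extra $P$-observations. Since $\xi\le n$, Wald's identity gives
$$Z\,E_P\xi\le\mathbb E_\infty N+n\le\beta\,\mathbb E_\infty\tau+n .\tag{11}$$

Draw $j$ with probability $\mathbb P_\infty(\sigma_j<\tau)/Z$, and draw the history up to $\sigma_j$ from $\mathbb P_\infty(\,\cdot\mid\sigma_j<\tau)$. Continue the procedure with fresh data. Write $\mathbf P$ for the resulting law when these data follow $P$. Write $\mathbf Q$ for the law when they follow $Q_i$, with $i$ uniform.

By the definition of Lorden's delay, the remaining time has $\mathbf Q$-mean at most $J$. We bound its skipped and sampled slots separately.

*Step 3: skipped slots.* While the current block is unfinished, the likelihood ratio of $\mathbf Q$ to $\mathbf P$ is at least $1-\varepsilon$. Under $\mathbb P_\infty$, each skipped slot up to $\tau$ belongs to exactly one interval $(\sigma_j,\sigma_{j+1})$ with $\sigma_j<\tau$. Therefore
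$$E_{\mathbf Q}[\text{skipped slots}]\ge(1-\varepsilon)\frac{\mathbb E_\infty(\tau-N)}Z\ge(1-\varepsilon)(1-\beta)\frac{\mathbb E_\infty\tau}Z .\tag{12}$$
By (11) and $n/\gamma\to0$, this is at least $(1-\varepsilon-o(1))\,mn$. The left side of (12) is at most $J$, so also $1/Z=O(\gamma^{-1}\log\gamma)$.

*Step 4: sampled slots.* Let $t=\lceil\log^2\gamma\rceil$. Let $\mathcal E$ be the event that the alarm comes within $t$ further slots and after at most $n'$ further samples.

At most $t$ of the times $\sigma_j$ lie in $[\tau-t,\tau)$. Hence $\mathbf P(\mathcal E)\le t/Z=O(\gamma^{-1}\log^3\gamma)$.

The event $\mathcal E$ depends on only the first $n'$ fresh samples and on randomization independent of them. Using (10) with $x=M\gamma$ and the Cauchy–Schwarz inequality,
$$\mathbf Q(\mathcal E)=E_{\mathbf P}[\Lambda_{n'}1_{\mathcal E}]\le o(1)+\sqrt{\mathbf P(\mathcal E)\big(1+\gamma(M\gamma)^{-\varepsilon/2}\big)}=o(1).$$
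By Markov's inequality, the alarm comes within $t$ slots with $\mathbf Q$-probability at least $1-J/t\to1$. Thus
$$E_{\mathbf Q}[\text{sampled slots}]\ge(1-o(1))\,n' .$$

Adding the bounds from Steps 3 and 4 gives $J\ge(1-o(1))\big(n'+(1-\varepsilon)mn\big)$. Let $\varepsilon\downarrow0$. ∎

## 8. What is not settled

Theorem 1 concerns Lorden's criterion; I do not claim exact optimality under Pollak's. For general families, the best constant in Theorem 2(b) is not determined. All results assume that the pre-change law is known.
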